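# The optimal complexity of block-proximal primal–dual methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** For block-separable saddle-point problems with bilinear coupling, we determine how often each block's proximal map has to be evaluated. In the strongly convex case, a two-line randomized method updates every primal and dual block at a rate set only by the norm of its own normalized row or column. We prove matching lower bounds for every coupling matrix and all randomized algorithms. Under partial strong convexity, the best achievable duality gap for given block budgets is, up to universal constants, the value of an explicit finite-dimensional program. The lower-bound technique also shows that the factor $\sqrt n$ in the complexity of finite-sum minimax problems is necessary even when every component is smooth and convex–concave.

## 1. Problem and results

Consider
$$\min_x\max_y\ \sum_j G_j(x_j)+\langle Kx,y\rangle-\sum_i F_i^*(y_i).$$
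Index all blocks, primal and dual, by $v$. Write $z=(x,y)=(z_v)$, with $z_v$ in a Euclidean space $H_v$. Let $g_v$ be the function attached to block $v$, and put $g(z)=\sum_v g_v(z_v)$. The problem is
$$0\in\partial g(z^*)+Bz^*,\qquad B=\begin{pmatrix}0&K^\top\\-K&0\end{pmatrix}.\tag{1}$$
The blocks of $B$ satisfy $B_{vu}=-B_{uv}^\top$. We call $u$ and $v$ *coupled* if $B_{uv}\ne0$, and assume that every block is coupled to some other block.

Each $g_v$ is proper, lower semicontinuous and $\gamma_v$-strongly convex, with $\gamma_v\ge0$. We call such an instance *$\gamma$-convex*. For a positive vector $m$, write $mz=(m_vz_v)$ and $\|z\|_m^2=\sum_v m_v\|z_v\|^2$. Define the **local condition numbers** $\kappa_v(m)$ by
$$\kappa_v(m)^2=\max_{\xi\in H_v,\ \|\xi\|=1}\ \sum_u\frac{\|B_{uv}\xi\|^2}{m_um_v}.\tag{2}$$

**Model.** An algorithm knows $K$ and $\gamma$. It may randomize and compute freely, and no linear-span assumption is made. It learns about $g$ only through calls $(v,\tau,a)\mapsto\operatorname{prox}_{\tau g_v}(a)$. Let $Q_v$ be its number of calls to block $v$, and $\hat z$ its output.

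As usual, the complexity is dimension-free. An instance may live on the spaces $H_v\otimes\mathbb R^d$, with coupling $K\otimes I_d$, for any $d$. This does not change (2).

### 1.1 Previous results

Valkonen [1] introduced blockwise-adapted acceleration for (1). His methods can sample both primal and dual blocks, subject to a nesting condition. When only some primal blocks are strongly convex and the iterates are bounded, they have a mixed rate $O(1/N^2)+O(1/N)$. This leaves the question of how much blockwise adaptation and two-sided sampling can achieve. To my knowledge, the best results are the following.

- **Full updates.** For $\gamma>0$, the Chambolle–Pock method [2] calls every block $O((1+\beta)\log(1/\varepsilon))$ times, where $\beta=\|\gamma^{-1/2}B\gamma^{-1/2}\|\ge\max_v\kappa_v(\gamma)$. Lower bounds for one primal and one dual block are in [3, 4].
- **One-sided sampling.** SPDC, SPDHG and PURE-CD [5, 6, 7] replace $\beta$ by row norms for the dual blocks. Each dual step comes with proximal steps on all primal blocks, or on all those coupled to it. Tight proximal bounds for finite-sum minimization are in [8].
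- **Two-sided sampling.** The methods of [9, 10] sample both sides, with step sizes governed by the worst sampled submatrix.
- **Separate counts per block.** Nguyen et al. [11] treat smooth problems, allowing nonlinear coupling. For scalar blocks they use $\tilde O(1+\kappa_v\sqrt{\Delta_v})$ coupling derivatives for block $v$, where the overlap $\Delta_v$ can be of the order of the number of blocks. Their matching lower bounds cover disjoint pairs of blocks and linear-span algorithms.
- **Finite-sum minimax problems.** With $n$ components and condition number $\kappa$, $O((n+\sqrt n\,\kappa)\log(1/\varepsilon))$ queries suffice [12]. For individually smooth convex–concave components, the known lower bound is $\Omega((n+\kappa)\log(1/\varepsilon))$ [13]. The factor $\sqrt n$ is known to be necessary under the weaker assumption of mean-square smoothness [14, 15], and for nonconvex problems [16].

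### 1.2 New results

**Theorem 1 (strongly convex blocks).** Fix any $K$ and any $\gamma>0$. Let $\kappa_v=\kappa_v(\gamma)$ and $0<\varepsilon<1$. Consider the guarantee
$$\mathbb E\|\hat z-z^*\|_\gamma^2\le\varepsilon\|z^*\|_\gamma^2.\tag{3}$$

(a) The method of Section 2 achieves (3) with, simultaneously for all $v$,
$$\mathbb EQ_v\le(2+\kappa_v)\ln(1/\varepsilon)+1.$$

(b) Suppose an algorithm achieves (3) on all $\gamma$-convex instances. Then for all prices $p_v\ge0$ there is an instance on which
$$\sum_vp_v\,\mathbb EQ_v\ \ge\ \frac18\sum_vp_v\Big(\kappa_v\ln\frac1{9\varepsilon}-4\Big).$$

Thus, if all $\kappa_v\ge1$ and $\varepsilon\le10^{-3}$, the optimal cost is $\Theta\big(\sum_vp_v\kappa_v\log(1/\varepsilon)\big)$. One method attains it for all prices at once.

For comparison, take $\gamma=1$ and an $n\times n$ matrix with scalar entries in $[L,2L]$, where $L\ge1$. Omitting the logarithm, the bounds on the total number of proximal calls are $n^2L$ for [2, 9] and $n^{5/2}L$ for [5, 6, 7]. The optimum is $n^{3/2}L$.

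Now allow $\gamma_v=0$. Fix known radii $R_v>0$. Call a $\gamma$-convex instance *admissible* if it has a solution with $\|z_v^*\|\le R_v$ for all $v$. The restricted duality gap is
$$\operatorname{Gap}(z)=\sup\{g(z)-g(z')+\langle Bz',z\rangle:\ \|z'_v\|\le R_v\text{ for all }v\}.$$
Given budgets $N_v\ge1$, consider the algorithms with $\mathbb EQ_v\le N_v$ for all $v$ on every admissible instance. Let $\operatorname{Opt}(N)$ be the infimum of their worst-case values of $\mathbb E\operatorname{Gap}(\hat z)$. Define
$$\mathcal E(N)=\min\Big\{\sum_v(m_v-\gamma_v)R_v^2:\ m\ge\gamma,\ m>0,\ \kappa_v(m)\le N_v\text{ for all }v\Big\}.\tag{4}$$
The minimum is attained. Indeed, the objective bounds $m$ from above, and then $m_um_v\ge\|B_{uv}\|^2/N_v^2$ bounds it away from zero. Put
$$\Lambda_\varepsilon=\ln\Big(\sum_vN_v+\varepsilon^{-1}\sum_v\gamma_vR_v^2\Big).$$

**Theorem 2 (partial strong convexity).** There are universal constants $c,C,C'>0$ such that, for all $K,\gamma,R,N$:

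(a) $\operatorname{Opt}(N)\ge c\,\mathcal E(N)$.

(b) For every positive $\varepsilon\ge\mathcal E(N)$, an algorithm achieves $\mathbb E\operatorname{Gap}(\hat z)\le14\varepsilon$ with $\mathbb EQ_v\le CN_v\Lambda_\varepsilon$ for all $v$.

(c) Suppose $\gamma_u\gamma_v=0$ for all coupled pairs, as in [1], where only primal blocks are strongly convex. Then (b) holds with $\mathbb EQ_v\le C(N_v+\Lambda_\varepsilon)$. Moreover,
$$c\,\mathcal E(N)\le\operatorname{Opt}(N)\le C'\mathcal E(N)\qquad\text{whenever }\min_vN_v\ge C'\Lambda_{\mathcal E(N)}.$$

**Example.** Suppose the dual moduli vanish and each block is coupled to at most $\Delta$ others, as in total-variation imaging with one block per pixel. Put $N_{ij}=\min(N_i,N_j)$. Up to a factor $O(\Delta)$,
$$\mathcal E(N)\asymp\sum_{i,j\text{ coupled}}\min\Big\{\frac{\|K_{ij}\|R_iR_j}{N_{ij}},\ \frac{\|K_{ij}\|^2R_i^2}{\gamma_jN_{ij}^2}\Big\}.$$
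To see this, note that each summand is, up to a constant, the value of (4) for a single pair. A feasible $m$ is feasible for every pair. Conversely, adding the pairs' optimal increments $m-\gamma$ and multiplying by $\Delta$ gives a feasible increment. This is the optimal, pixelwise form of the mixed rate of [1].

The last theorem charges for access to $K$ instead. Here $K$ is unknown, the dimension is arbitrary, and each $g_v$ is $\frac12\|\cdot\|^2$ plus a known linear term.

**Theorem 3 (access to the coupling).** Let $n\ge2$ and $\varepsilon\le1/250$. The following bounds hold for the worst-case expected number of queries of any randomized algorithm that achieves (3).

(a) Let there be $n$ primal and $n$ dual blocks, with $\|K_{ij}\|\le\sigma/\sqrt n$ and $\sigma\ge3$. A query multiplies a vector by one $K_{ij}$ or $K_{ij}^\top$. Then $\Omega(n^2\sigma\log(1/\varepsilon))$ queries are necessary. The method of Section 2 attains this bound.

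(b) Let the saddle function be the average of $n$ components
$$\tfrac12\|x\|^2-\langle f,x\rangle+\langle K_ix,y\rangle-\tfrac12\|y\|^2,\qquad\|K_i\|\le\kappa,\quad\kappa\ge3\sqrt n.$$
A query returns the value, gradient or proximal point of one component. Then $\Omega(\sqrt n\,\kappa\log(1/\varepsilon))$ queries are necessary. This matches the upper bound of [12].

## 2. The algorithm

Let the instance be $m$-convex, with $m>0$. Choose rates $\rho_v\ge2+\kappa_v(m)$ and put $\rho=\sum_v\rho_v$.

> **One step.** Draw a block $v$, primal or dual, with probability $\rho_v/\rho$. With $\tau_v=1/(m_v\rho_v)$, set
> $$z_v^+=\operatorname{prox}_{\tau_vg_v}\big(z_v-\tau_v(Bz)_v\big),$$
> $$z_u^+=z_u-\frac1{m_u\rho_v}B_{uv}(z_v^+-z_v)\qquad(u\ne v).$$

A step uses one proximal call, one block row and one block column of $B$. The other blocks receive only a linear correction, so the iterates may leave the domain of $g$. Any positive sampling probabilities can be used by taking $\rho$ large enough.

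The method is a single-block version of Tseng's forward–backward–forward step [17]. The correction resembles the extrapolation in [6, 7], and the sampling resembles that of [18].

**Lemma 4.** $\mathbb E\|z^+-z^*\|_m^2\le(1-1/\rho)\|z-z^*\|_m^2$.

*Proof.* Rescaling $z_v$ by $\sqrt{m_v}$, we may assume $m=1$. Then the $v$-th block column of $B$ has norm $\kappa_v=\kappa_v(m)$. Let $h=z-z^*$. If $v$ is drawn, put $\delta_v=z_v^+-z_v$ and $h^+=z^+-z^*$. Since $B$ is skew and $B_{vv}=0$,
$$\rho_v(\|h^+\|^2-\|h\|^2)\le2\langle\delta_v,\rho_vh_v+(Bh)_v\rangle+(\rho_v+\kappa_v^2/\rho_v)\|\delta_v\|^2.$$
We have $-\rho_v\delta_v-(Bz)_v\in\partial g_v(z_v+\delta_v)$ and $-(Bz^*)_v\in\partial g_v(z_v^*)$. Strong monotonicity gives
$$\langle-\rho_v\delta_v-(Bh)_v,\ h_v+\delta_v\rangle\ge\|h_v+\delta_v\|^2,$$
which rearranges to
$$\langle\delta_v,\rho_vh_v+(Bh)_v\rangle\le-\rho_v\|\delta_v\|^2-\langle(Bh)_v,h_v\rangle-\|h_v+\delta_v\|^2.$$
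Since $\rho_v-\kappa_v^2/\rho_v\ge2$, we obtain
$$\begin{aligned}\rho_v(\|h^+\|^2-\|h\|^2)&\le-2\langle(Bh)_v,h_v\rangle-2\|h_v+\delta_v\|^2-2\|\delta_v\|^2\\&\le-2\langle(Bh)_v,h_v\rangle-\|h_v\|^2.\end{aligned}$$
Sum over the possible draws $v$, use $\langle Bh,h\rangle=0$, and divide by $\rho$. ∎

**Proof of Theorem 1(a).** Take $m=\gamma$ and $\rho_v=2+\kappa_v$. Start at $0$ and run $\lceil\rho\ln(1/\varepsilon)\rceil$ steps. ∎

## 3. The upper bounds in Theorem 2

We first decrease a regularization, as in [19]. We then increase it recursively, as in [20, 21].

**Proposition 5.** Let $\lambda$ be a positive vector and $m=\gamma+\lambda$. Let $J_1,J_2\ge0$ be the least integers with $\gamma\le4^{J_1}\lambda$ and $\sum_v\kappa_v(m)\le2^{J_2}$. There is an algorithm that, on admissible instances, satisfies
$$\mathbb E\operatorname{Gap}(\hat z)\le7\sum_v\lambda_vR_v^2,\qquad\mathbb EQ_v=O\Big(1+J_1+J_2+\sum_{k=0}^{J_1}\kappa_v(\gamma+4^k\lambda)\Big).$$

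*Proof.* Put $T=\partial g+B$, $D=\|z^*\|_\lambda$ and $[X]_m=(\mathbb E\|X\|_m^2)^{1/2}$.

Adding a linear term and a positive multiple of $\|z_v\|^2$ to $g_v$ only rescales and shifts the arguments of its proximal map. Suppose such a modified problem is $m'$-convex. By Lemma 4, we can reduce the root-mean-square $m'$-distance to its solution by a factor $5$ with $O(1+\kappa_v(m'))$ expected calls to each block $v$. Call this a *stage*.

*Phase 1.* Let $m^k=\gamma+4^k\lambda$, and let $\bar z^k$ be the zero of $T+4^k\lambda$. Strong monotonicity and Cauchy–Schwarz give
$$\|\bar z^k-z^*\|_{m^k}^2\le4^k\langle\lambda z^*,z^*-\bar z^k\rangle\le2^kD\,\|\bar z^k-z^*\|_{m^k}.$$
Hence $\|\bar z^k-z^*\|_{m^k}\le2^kD$.

Set $z^{J_1+1}=0$. For $k=J_1,\dots,0$, obtain $z^k$ from $z^{k+1}$ by one stage on $T+4^k\lambda$. We claim that $[z^{k+1}-z^*]_{m^k}\le4\cdot2^kD$. For $k=J_1$ this follows from the choice of $J_1$. If it holds for $k$, then $[z^k-\bar z^k]_{m^k}\le2^kD$. Therefore $[z^k-z^*]_{m^k}\le2\cdot2^kD$, which implies the claim for $k-1$. In particular, $[z^0-\bar z^0]_m\le D$.

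*Phase 2.* Write $J=J_2$, $\zeta^0=z^0$ and $T_0=T+\lambda$. For $j=1,\dots,J$, let
$$T_j=T_{j-1}+2^{j-1}m(\,\cdot-\zeta^{j-1}),$$
and obtain $\zeta^j$ from $\zeta^{j-1}$ by one stage on $T_j$. This problem is $2^jm$-convex, so the stage costs $O(1+2^{-j}\kappa_v(m))$ calls to block $v$.

Let $\bar\zeta^j$ be the zero of $T_j$. Monotonicity of $T_{j-1}$ gives $\langle m(\zeta^{j-1}-\bar\zeta^j),\bar\zeta^j-\bar\zeta^{j-1}\rangle\ge0$. Hence $\|\zeta^{j-1}-\bar\zeta^j\|_m\le\|\zeta^{j-1}-\bar\zeta^{j-1}\|_m$. By induction and the triangle inequality,
$$[\zeta^j-\bar\zeta^j]_m\le5^{-j}D,\qquad[\zeta^{j+1}-\zeta^j]_m\le\tfrac65\,5^{-j}D,\qquad[\zeta^J-\zeta^j]_m\le\tfrac32\,5^{-j}D.$$

*Output.* Write $T_J=A+B$, where $A$ is separable, and output $\hat z=A^{-1}(-B\zeta^J)$. This takes one proximal call per block. We have $\bar\zeta^J=A^{-1}(-B\bar\zeta^J)$ and
$$\|m^{-1/2}Bm^{-1/2}\|\le\sum_v\kappa_v(m)\le2^J.$$
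As $A$ is $2^Jm$-strongly monotone, $\|\hat z-\bar\zeta^J\|_m\le\|\zeta^J-\bar\zeta^J\|_m$. It follows that $[\hat z-\zeta^j]_m\le2\cdot5^{-j}D$ for $0\le j\le J$.

The vector
$$r=B(\hat z-\zeta^J)-\sum_{j<J}2^jm(\hat z-\zeta^j)$$
belongs to $T_0\hat z$. It satisfies $[r]_{1/m}\le2D\sum_{j\ge0}(2/5)^j=10D/3$. Since $g+\frac12\|\cdot\|_\lambda^2$ is $m$-strongly convex, every $z'$ satisfies
$$\begin{aligned}g(\hat z)-g(z')+\langle Bz',\hat z\rangle&\le\tfrac12\|z'\|_\lambda^2+\langle r,\hat z-z'\rangle-\tfrac12\|\hat z-z'\|_m^2\\&\le\tfrac12\|z'\|_\lambda^2+\tfrac12\|r\|_{1/m}^2.\end{aligned}$$
Take the supremum over $z'$ and then the expectation. The result follows from $D^2\le\sum_v\lambda_vR_v^2$ and $\frac12+\frac{50}9<7$. ∎

**Proof of Theorem 2(b) and the upper bounds in (c).** Let $m^*$ attain (4), and let $\Sigma=\sum_v\gamma_vR_v^2$. Take
$$\lambda=m^*-\gamma+\varepsilon\gamma/\Sigma,$$
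omitting the last term if $\Sigma=0$. Then $\lambda>0$, $\sum_v\lambda_vR_v^2\le2\varepsilon$ and $\kappa_v(\gamma+\lambda)\le N_v$. Also $1+J_1+J_2=O(\Lambda_\varepsilon)$. Proposition 5 gives (b).

Under the hypothesis of (c), definition (2) shows that
$$\kappa_v(\gamma+t^2\lambda)\le\kappa_v(\gamma+\lambda)/t\qquad(t\ge1).$$
The sum in Proposition 5 is therefore at most $2N_v$, which gives the improved count. The same inequality, with $m^*-\gamma$ in place of $\lambda$, gives $\mathcal E(N/t)\le t^2\mathcal E(N)$. Moreover $\mathcal E(N)>0$, because some $\gamma_v$ vanishes.

Apply the improved count with budgets $N/t$, accuracy $\varepsilon=t^2\mathcal E(N)$ and $t=2C$. It uses at most $N_v/2+C\Lambda_{\mathcal E(N)}\le N_v$ expected calls if $C'$ is large enough. ∎

## 4. What queries reveal about random orthogonal matrices

Random rotations are a standard tool for lower bounds; see [8]. We need a version that tracks the order of the queries.

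Let $O_1,\dots,O_p$ be independent Haar orthogonal $d\times d$ matrices, and let $b$ be a fixed unit vector. For a word $w$ in the free group on $p$ generators, let $O_w$ be the corresponding product. From now on, $o(1)$ denotes a quantity that tends to zero in probability as $d\to\infty$, with all other parameters fixed.

Let $(a_w)$ be square-summable. A random vector $s$ has *expansion* $(a_w)$ if there are numbers $\eta_k\to0$ such that, for each $k$,
$$\Big\|s-\sum_{|w|\le k}a_wO_wb\Big\|\le\eta_k+o(1).$$

Consider an algorithm, possibly depending on $d$, that makes $t$ adaptive queries and outputs $\hat s$. Query $j$ consists of a vector $x_j$ and a letter $\ell_j$, which is a generator or the inverse of one. The answer is $O_{\ell_j}x_j$. Idle queries, with $\ell_j=1$ and $x_j=0$, are allowed. Put
$$W_0=\{1\},\qquad W_j=W_{j-1}\cup\ell_jW_{j-1}.$$
Every reduced word in $W_t$, read from right to left, is a subsequence of $\ell_1,\dots,\ell_t$.

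**Lemma 6.**

(i) If $w\ne w'$, then $\langle O_wb,O_{w'}b\rangle=o(1)$.

(ii) If $s$ has expansion $(a_w)$, then $\|s\|^2=\sum_wa_w^2+o(1)$ and
$$\|\hat s-s\|^2\ge\sum_{w\notin W_t}a_w^2-o(1).$$

Part (i) is a form of asymptotic freeness [22]. We include its proof.

*Proof.* Condition on the algorithm's random seed. Given a transcript, the matrices are independent, and each is uniform among the orthogonal matrices that agree with the answers. This follows by induction on the queries from the invariance of Haar measure.

Let $D_\ell$ be the subspace on which the answers determine $O_\ell$. Let $F$ be a subspace of bounded dimension that contains $b$ and all past queries and answers. Let $\|x\|\le1$. If $F$ and $x$ are determined by the transcript, two facts hold.

- **(H1)** If $x\perp D_\ell$, then $\|P_FO_\ell x\|=o(1)$. Indeed, $O_\ell x$ is uniform on a sphere in a subspace of bounded codimension.
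- **(H2)** If $x\perp F$, then $\langle x,O_wb\rangle=o(1)$ for every $w$. Indeed, conjugating all matrices by an orthogonal $U$ that fixes $F$ pointwise preserves their conditional law, and sends $O_wb$ to $UO_wb$. Thus $\mathbb E\langle x,O_wb\rangle^2=O(1/d)$.

(i) Let $\ell_k\cdots\ell_1$ be a nonempty reduced word. Query successively $y_j=O_{\ell_j}y_{j-1}$, starting from $y_0=b$. We claim that the projection of $y_j$ onto the span of $y_0,\dots,y_{j-1}$ is $o(1)$.

Since the word is reduced, before query $j$ the space $D_{\ell_j}$ lies in the span of $y_0,\dots,y_{j-2}$. By induction, the component of $y_{j-1}$ in $D_{\ell_j}$ is $o(1)$. Applying (H1) to the other component proves the claim. Hence $\langle b,y_k\rangle=o(1)$. Apply this to $w^{-1}w'$.

(ii) The norm identity follows from (i). Subtracting known components and rescaling, we may assume that each $x_j$ is zero or a unit vector orthogonal to $D_{\ell_j}$. Let $F_j$ be the span of $b$ and the first $j$ queries and answers. We show that, for every $w$,
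$$\mathbf 1\{w\notin W_j\}\,\|P_{F_j}O_wb\|=o(1).\tag{5}$$
For $j=0$ this is (i). Assume it for $j-1$. By (H2), it remains true when $F_{j-1}$ is replaced by $F'=F_{j-1}+\mathbb Rx_j$. By (H1), the answer $O_{\ell_j}x_j$ has projection $o(1)$ onto $F'$. Therefore
$$\|P_{F_j}O_wb\|\le\|P_{F'}O_wb\|+|\langle x_j,O_{\ell_j^{-1}w}b\rangle|+o(1).$$
If $w\notin W_j$, then neither $w$ nor $\ell_j^{-1}w$ lies in $W_{j-1}$. There are finitely many possible letters, so both terms are $o(1)$ on this event. This proves (5).

By (H2), statement (5) for $j=t$ also holds with $F=F_t+\mathbb R\hat s$ in place of $F_t$. For a finite sum $s=\sum_wa_wO_wb$, we conclude that
$$\|\hat s-s\|^2\ge\|s\|^2-\|P_Fs\|^2\ge\sum_wa_w^2-\sum_{w\in W_t}a_w^2-o(1).$$
The general case follows by truncating the expansion. ∎

## 5. Lower bounds for every coupling matrix

Fix $m>0$ and write $\kappa_v=\kappa_v(m)$. A *channel* $c$ consists of a block $v=v(c)$, a unit vector $\xi$ attaining the maximum in (2), and a weight $\alpha_c>0$. Define
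$$\pi_c(v)=1,\qquad\pi_c(u)=\frac{\|B_{uv}\xi\|^2}{m_um_v\kappa_v^2}\quad(u\ne v).$$
Then $\sum_u\pi_c(u)=2$.

**Proposition 7.** For every finite family of channels, every algorithm and every $\eta>0$, there is a distribution over $m$-convex instances with two properties. Every instance satisfies
$$m_u\|z_u^*\|^2\le\sum_c\alpha_c\pi_c(u)\quad\text{for all }u.\tag{6}$$
With expectations taken also over the instance,
$$\mathbb E\|\hat z-z^*\|_m^2\ge\frac14\sum_c\alpha_c\exp\Big(-\frac{8\,\mathbb EQ_{v(c)}+4}{\kappa_{v(c)}}\Big)-\eta.\tag{7}$$

*Proof.* *Construction.* Give each channel its own copy of $\mathbb R^d\oplus\mathbb R^d$, and tensor every $H_u$ with the direct sum of these copies. Take
$$g_u(z_u)=\tfrac{m_u}2\|z_u\|^2-\langle f_u,z_u\rangle+\iota_{V_u}(z_u),$$
where $\iota_{V_u}$ is the indicator function of a subspace that splits over the channels. Then
$$\operatorname{prox}_{\tau g_u}(a)=P_{V_u}(a+\tau f_u)/(1+\tau m_u).$$
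Both (1) and the proximal maps split over the channels, so it suffices to describe one channel $(v,\xi,\alpha)$.

Draw an independent Haar matrix $O$ for this channel and put $O_\pm=(I\pm O)/2$. The map $s\mapsto(O_+s,O_-s)$ is an isometry, and $O_+s+O_-s=s$. Within the channel, define:

- $V_v=\{\xi\otimes(O_+s,O_-s):s\in\mathbb R^d\}$ and $f_v=\phi\,\xi\otimes(b,b)$, for a constant $\phi>0$;
- $V_u=H_u\otimes(0\oplus\mathbb R^d)$ and $f_u=0$, for $u$ on the side opposite to $v$;
- $V_u=\{0\}$ and $f_u=0$, for all remaining $u$.

*The solution.* Write $z_v^*=\xi\otimes(O_+s,O_-s)$. The optimality conditions for the opposite blocks, and then for $v$, are
$$z_u^*=-m_u^{-1}B_{uv}\xi\otimes(0,O_-s),\qquad m_v\Big(I+\frac{\kappa_v^2}4(2I-O-O^\top)\Big)s=\phi b.$$
Let $\sinh\theta=1/\kappa_v$ and $q=e^{-2\theta}$. Then $q/(1-q)^2=\kappa_v^2/4$ and $q\ge e^{-2/\kappa_v}$. The Poisson kernel identity
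$$\sum_{j\in\mathbb Z}q^{|j|}O^j=(1-q^2)\big((1-q)^2I+q(2I-O-O^\top)\big)^{-1}$$
gives $s=a\sum_jq^{|j|}O^jb$, where $a$ is a deterministic multiple of $\phi$. By Lemma 6,
$$\|s\|^2=a^2\frac{1+q^2}{1-q^2}+o(1),\qquad\kappa_v^2\|O_-s\|^2=a^2\frac{2q}{1-q^2}+o(1).$$
Choose $\phi$ so that $m_va^2(1+q^2)/(1-q^2)=\alpha/2$. For $u\ne v$ we have $m_u\|z_u^*\|^2=\pi_c(u)\,m_v\kappa_v^2\|O_-s\|^2$. Hence, for every $u$, the channel contributes at most $\alpha\pi_c(u)/2+o(1)$ to $m_u\|z_u^*\|^2$. So (6) holds with probability tending to one.

*The error.* Only calls to block $v$ depend on $O$. The projection of $\xi\otimes(x,x')$ onto $V_v$ is $\xi\otimes(O_+s',O_-s')$, where
$$s'=\tfrac12(x+x')+\tfrac12O^\top(x-x').$$
Each such call can therefore be simulated with two queries to $O^{\pm1}$. We treat the other channels' matrices as part of the random seed.

Let $\xi\otimes(\hat x,\hat x')$ be the component of $\hat z_v$ along $\xi$ in this channel, and put $\hat s=\hat x+\hat x'$. The squared $m$-error in the channel is at least $\frac{m_v}2\|\hat s-s\|^2$.

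Fix $t_0$. Stop the algorithm if it attempts more than $t_0$ calls to $v$, and pad it with idle queries. On the event $Q_v\le t_0$, the set of words in Lemma 6 contains only powers with $|j|\le2Q_v$. On this event the channel error is at least
$$\frac{m_va^2}2\sum_{|j|>2Q_v}q^{2|j|}-o(1)\ \ge\ \frac\alpha4q^{4Q_v+2}-o(1)\ \ge\ \frac\alpha4e^{-(8Q_v+4)/\kappa_v}-o(1).$$
On the event $Q_v>t_0$, the last exponential is arbitrarily small if $t_0$ is large.

Now condition on (6), sum over the channels and take expectations. The errors are nonnegative and the exponentials are bounded. So for large $t_0$, and then large $d$, the total loss is at most $\eta$. Jensen's inequality gives (7). ∎

**Proof of Theorem 1(b).** Take $m=\gamma$. We may assume $Z=\sum_vp_v\kappa_v>0$. For each $v$ with $p_v>0$, use one channel of weight $p_v\kappa_v/Z$. These weights sum to one, so (6) gives $\|z^*\|_\gamma^2\le2$. By (3), (7) with $\eta=\varepsilon/4$, and Jensen's inequality,
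$$9\varepsilon\ge\exp\Big(-\frac1Z\sum_vp_v(8\,\mathbb EQ_v+4)\Big).$$
This is the claimed bound on average over the instances. It therefore holds for at least one of them. ∎

**Proof of Theorem 2(a).** The channel weights will be Lagrange multipliers of (4).

In the variables $t_u=\ln m_u$, problem (4) is convex. Indeed, $\kappa_v^2/N_v^2$ is the maximum over unit vectors $\xi$ of the convex functions
$$N_v^{-2}\sum_u\|B_{uv}\xi\|^2e^{-t_u-t_v}.$$
Where $\kappa_v=N_v$, its subdifferential is the convex hull of the vectors $-\pi_c$ over the maximizing $\xi$. Slater's condition holds for large $m$.

Let $m$ be optimal. The Karush–Kuhn–Tucker conditions give a finite family of channels, each with $\kappa_{v(c)}(m)=N_{v(c)}$, and numbers $\nu_u\ge0$, such that
$$m_uR_u^2=\nu_u+\sum_c\alpha_c\pi_c(u),\qquad\nu_u=0\text{ whenever }m_u>\gamma_u.$$
By (6), all instances of Proposition 7 are admissible. Furthermore,
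$$\mathcal E(N)\le\sum_{u:\,m_u>\gamma_u}m_uR_u^2\le2\sum_c\alpha_c.$$
These instances are $m$-convex, so taking $z'=z^*$ gives $\operatorname{Gap}(\hat z)\ge\frac12\|\hat z-z^*\|_m^2$. For an algorithm that respects the budgets, every exponent in (7) is at least $-12$. Letting $\eta\to0$ gives
$$\operatorname{Opt}(N)\ge e^{-12}\mathcal E(N)/16.\qquad∎$$

The proof uses only the comparison point $z'=z^*$. The lower bound therefore also holds for the smaller gap used in [1].

## 6. Proof of Theorem 3

*The instances.* For (a), take the complete bipartite graph with $n$ vertices on each side. It has $p=n^2$ edges. For (b), take two vertices joined by $p=n$ parallel edges, and set $\sigma=\kappa/\sqrt n$. Both graphs are $n$-regular.

Put $L=\sigma/\sqrt n$. Place $\mathbb R^d$ at each vertex and the coupling $LO_i$ on each edge $i$, with independent Haar matrices $O_i$. Let $B^i$ be the skew operator of edge $i$. Then $B=\sum_iB^i$, and $(B^i)^2=-L^2I$ on the two endpoint spaces.

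In (b), this means $K_i=\kappa O_i$. Every resolvent of $B^i$ is a linear combination of $I$ and $B^i$. So a component query can be simulated with two queries to $O_i^{\pm1}$. In both cases it suffices to count queries to these matrices.

*The solution.* Fix a primal root vertex and consider the non-backtracking walks $\omega$ that start there. Let $\psi_\emptyset$ be $b$, placed at the root. If $\omega$ extends $\omega^-$ by the edge $i$, set $\psi_\omega=-B^i\psi_{\omega^-}/L$. Then $B^i\psi_\omega=L\psi_{\omega^-}$. Also, $\psi_\omega$ equals $\pm O_wb$, placed at the endpoint of $\omega$, and distinct walks have distinct reduced words $w$.

Let $q>0$ solve $(n-1)Lq^2+q-L=0$, and put
$$r=(n-1)q^2=1-q/L.$$
Then $r<1$, so $1-r\le1/(L\sqrt{n-1})\le\sqrt2/\sigma<1/2$. Hence $r\ge e^{-3/\sigma}$.

Choose the linear term so that (1) reads $(I+B)z^*=(1+nLq)\psi_\emptyset$. Apply $I+B$ to the truncated sum $\sum_{|\omega|\le k}q^{|\omega|}\psi_\omega$. The root receives the coefficient $1+nLq$. A walk of length $j$, with $1\le j<k$, receives
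$$q^j-Lq^{j-1}+(n-1)Lq^{j+1}=0.$$
The residual thus involves only walks of lengths $k$ and $k+1$. By Lemma 6(i), its squared norm is $O_{n,L}(r^k)+o(1)$. Since $\|(I+B)^{-1}\|\le1$, each block of $z^*$ has an expansion with coefficients $\pm q^{|\omega|}$, indexed by the walks that end there.

The squared coefficients of the walks of length $k\ge1$ sum to $\frac n{n-1}r^k$. So the walks of length at least $k$ carry at least a fraction $r^k$ of the total.

*Few walks are reached.* Fix any sequence of $t$ queries. Call a walk *reached* if its word lies in $W_t$. The edges of a reached walk form a subsequence of the queried edges.

In (a), let $h=1+\lfloor6t/(n-1)^2\rfloor$ and $k_0=2h$. The edges in positions $2,4,\dots,2h$ determine the first $2h$ edges of a walk. So at every length $k\ge k_0$, the fraction of reached walks is at most
$$\binom th(n-1)^{-2h}\le\Big(\frac{et}{h(n-1)^2}\Big)^h\le\frac12.$$

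In (b), let $k_0=1+\lfloor6t/(n-1)\rfloor$. At every length $k\ge k_0$, the fraction is at most $\binom t{k_0}(n-1)^{-k_0}\le\frac12$.

In both cases $k_0\le2+48t/p$. Applying Lemma 6 to each block, every algorithm with at most $t$ queries satisfies
$$\|\hat z-z^*\|^2\ge\tfrac12r^{k_0}\|z^*\|^2-o(1).$$

*Conclusion.* Suppose an algorithm achieves (3) with at most $\bar t$ expected queries, and let $t=\lfloor4\bar t\rfloor$. By Markov's inequality, with probability at least $1/4$ it makes at most $t$ queries and has squared error at most $2\varepsilon\|z^*\|^2$. Letting $d\to\infty$ gives $4\varepsilon\ge r^{k_0}$. Hence
$$2+\frac{48t}p\ \ge\ k_0\ \ge\ \frac\sigma3\ln\frac1{4\varepsilon}\ \ge\ 4.$$
Therefore $\bar t=\Omega(p\sigma\log(1/\varepsilon))$, which gives both lower bounds.

For the upper bound in (a), note that $\kappa_v\le\sigma$. With $\rho_v=2+\sigma$, Lemma 4 requires $O(n\sigma\log(1/\varepsilon))$ steps, and each step uses $2n$ block products. ∎

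## 7. Scope

The lower bounds require large block dimension, as dimension-free lower bounds generally do. Theorem 1 is not claimed to be sharp for blocks with $\kappa_v\ll1$. When some coupled pairs are strongly convex on both sides, the bounds of Theorem 2 differ by a logarithmic factor in the budgets. Theorems 1 and 2 count proximal calls. Optimality in matrix products is proved here only for the two classes in Theorem 3.
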